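# Reflection principles for lightlike edges of maximal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akamine and Fujino proved that a maximal graph in Lorentz–Minkowski 3-space extends by point reflection across a lightlike boundary segment joining two shrinking singularities. We show that this hypothesis holds automatically unless the boundary leaves the segment orthogonally or without a tangent. We then prove reflection principles for lightlike half-lines, which they asked for. In particular, every maximal graph with polygonal boundary, bounded or not, extends analytically across every lightlike edge by a point reflection, a mirror reflection or a translation. For arbitrary lightlike edges we show that extension across one interior point implies extension across all of them. We also show that no general reflection principle holds for entire lightlike lines.

## 1. Introduction

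Let $\mathbb L^3$ have metric $dx^2+dy^2-dt^2$, and let $\operatorname{pr}$ be the projection to the plane of $z=(x,y)$. A *maximal graph* $\Sigma$ is the graph $t=\psi(z)$ of a solution of
$$\operatorname{div}\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=0,\qquad|\nabla\psi|<1,$$
on a domain $\Omega$. Such a solution is real analytic. A boundary point $a$ is *shrinking* if a conformal parametrization of $\Sigma$ extends continuously to a boundary arc with constant value $a$.

### Known results

The best reflection principle for lightlike lines known to me is that of Akamine and Fujino [AF1]. It says that if a bounded maximal graph has a lightlike boundary segment with shrinking singularities at both endpoints, then it extends across the segment by the point reflection at the midpoint. The criterion they give for shrinking requires a second lightlike segment at the endpoint ([AF2, Theorem 4.5] and its slit version in [AF1]). They ask whether there is a reflection principle for lightlike half-lines or entire lines [AF1, Question 2]. An analogue in isotropic space is proved in [AF3].

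Umehara and Yamada [UY] constructed all analytic germs of zero mean curvature surfaces at lightlike points by the Cauchy–Kovalevskaya theorem. For particular germs, continuation along the whole lightlike line was proved by power series estimates in [AUY]. Hashimoto and Kato [HK] related type change across lightlike lines to ends lying on fold singularities.

### Setting

In Theorems 1 and 2 and the Corollary, $\psi$ is continuous on $\overline\Omega$, and $\partial\Sigma$ is its graph over $\partial\Omega$. Either $\Omega$ is a bounded Jordan domain, or it is bounded by a simple curve made of two disjoint half-lines and a rectifiable arc joining them.

An *edge* is a maximal segment, half-line or line in $\partial\Sigma$. Let $L$ be a lightlike edge, and let $L^\circ$ be $L$ without its endpoints.

We say that $\Sigma$ *extends across* $P\in L^\circ$ if $\psi$ extends real analytically to a neighbourhood of $\operatorname{pr}P$. The extension then solves the zero mean curvature equation. We say that $\Sigma$ *extends across $L$ by an isometry $\iota$* if it extends across each point of $L^\circ$ and the new side lies locally in $\iota(\Sigma)$.

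Let $a$ be an endpoint of $L$, and let $\Gamma$ be the other arc of $\partial\Sigma$ leaving $a$. We call $a$ a *corner* if $(P-a)/|\operatorname{pr}(P-a)|$ has a limit $T$ as $P\to a$ along $\Gamma$. Then $\Omega$ has an interior angle $\beta\in[0,2\pi]$ at $\operatorname{pr}a$. The corner is

- *flat* if $\beta\le\pi$ and $T$ is Lorentz-orthogonal to $L$;
- *straight* if $\Gamma$ is a line segment near $a$.

Call an endpoint *good* if it is a non-flat corner or is shrinking.

### New results

**Theorem 1 (segments).** *Let $\Omega$ be bounded, and let $L=[a,b]$ be a lightlike edge.*

1. *If $a$ and $b$ are good, then $\Sigma$ extends across $L$ by the point reflection $P\mapsto a+b-P$.*
2. *If $a$ is good and $b$ is a flat straight corner, then the other edge $\ell$ at $b$ is spacelike, and $\Sigma$ extends across $L$ by the reflection in the plane through $L$ orthogonal to $\ell$.*
3. *The endpoints cannot both be flat straight corners.*

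The theorem of [AF1] corresponds to part 1 with both endpoints assumed shrinking. Non-flatness is a condition on the boundary curve alone. It allows curved neighbouring arcs, and it holds for all tangent directions outside one plane.

**Theorem 2 (half-lines).** *Let the edge $L$ be a lightlike half-line with endpoint $a$. If $a$ is a straight corner, then it is good. Suppose that $a$ is good and that the other end of $\partial\Sigma$ is also an edge, $L'$.*

1. *Suppose that $L'$ is lightlike with a good endpoint $b$. Then $L'$ is parallel to $L$. If the two half-lines point the same way, $\Sigma$ extends across $L$ by the translation $P\mapsto P+a-b$. Otherwise it extends by $P\mapsto a+b-P$.*
2. *Suppose that $L'$ is spacelike. Then $L'$ is orthogonal to $L$, and $\Sigma$ extends across $L$ by the reflection in the plane through $L$ orthogonal to $L'$.*

**Corollary.** *If $\partial\Sigma$ is a finite union of edges, then $\Sigma$ extends across every lightlike edge by an isometry.*

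From now on we use the null coordinates $p=t+y$, $q=t-y$, and write vectors as $(p,x,q)$. The metric is $dx^2-dp\,dq$. Put
$$n(s)=(1,s,s^2),\qquad v=n(0).$$

All cases of Theorem 2 occur. The hyperbolic catenoid $t=\sqrt{y^2+\sin^2x}$ over $0<x<\pi$, $y>0$ gives the translation. The surface $p=x^2\cot q$ with $x>0$ gives the point reflection for $0<q<\pi$, and the mirror reflection for $0<q<\pi/2$.

The next theorem assumes nothing about endpoints. Let $I\ni0$ be any open interval, possibly $\mathbb R$, and put $L^\circ=\{pv:p\in I\}$. Let $U$ be a neighbourhood of $\operatorname{pr}L^\circ$. Let $\Sigma$ be a maximal graph over $U\cap\{x>0\}$ that attains $L^\circ$ continuously. Since $\psi+y$ increases with $y$, near the origin $\Sigma$ is also a graph $q=u(x,p)$. For small $\sigma>0$ put
$$c(\sigma)=\tfrac12u_x(\sigma,0),\qquad B(\sigma)=-u_p(\sigma,0)-c(\sigma)^2 .$$

**Theorem 3 (arbitrary edges).** *The following are equivalent.*

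- (a) *$\Sigma$ extends across the origin.*
- (b) *$\Sigma$ extends across every point of $L^\circ$.*
- (c) *$c$ and $B$ extend analytically to $\sigma=0$, with $c(0)=B(0)=B'(0)=0$.*

*The extension is then given by formula (6) below. If moreover $B''(0)=2\kappa^2$ with $\kappa>0$, it has the form*
$$\widehat Y(r,\theta)=P_0+\frac{\theta}{\kappa}\,v+\operatorname{Im}F(re^{i\theta}),$$
*where $F$ is holomorphic at $0$ and $\Sigma$ corresponds to $r>0$. Hence*
$$\widehat Y(-r,\theta)=\widehat Y(r,\theta+\pi)-\frac\pi\kappa\,v.\tag{1}$$

The local equivalence of (a) and (c) is essentially the Cauchy–Kovalevskaya theorem, as in [UY]. The new content is (b), the explicit formula, and the law (1). By (1), the far side is a translate of the conformal continuation of $\Sigma$ through half a turn. In the situation of [AF1], that continuation is the point reflection of $\Sigma$ at an endpoint, so (1) becomes the midpoint reflection.

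**Theorem 4 (sharpness).** *There are maximal graphs that extend across no point of a lightlike edge $L$, in each of the following situations:*

1. *$L$ is a segment with one non-flat corner and one flat corner;*
2. *$L$ is a half-line with a non-flat corner;*
3. *$L$ is an entire line.*

*There is also a maximal graph that extends across an entire lightlike line, but not by any isometry.*

So straightness cannot be dropped in Theorem 1(2), and some hypothesis on the second end is needed in Theorem 2. Theorems 2 and 4 answer Question 2 of [AF1]. The answer is positive for half-lines under the stated conditions, and negative for entire lines in general.

## 2. Boundary behaviour of conformal parameters

A conformal parametrization $X$ of a maximal surface is harmonic, and $\partial X$ is null. Hence
$$dX=\operatorname{Re}\big(n(g)\,\omega\big),\qquad\omega=2\partial p,\qquad ds^2=(\operatorname{Im}g)^2|\omega|^2,\tag{2}$$
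where $g$ is holomorphic and omits real values, and $\omega$ has no zeros. Conversely, such data $(g,\omega)$ define a maximal surface.

In Sections 2–5, $\Sigma$ is as in the Setting and has a lightlike edge. It is not planar, so $g$ is nonconstant. Thus there is a conformal diffeomorphism $X:\mathbb D\to\Sigma$ from the unit disc. Near a point of $\partial\mathbb D$ we often use an upper half-plane coordinate $\zeta$ centred at that point.

**Lemma 1.** *If $\Omega$ is unbounded, there are $w_\infty\in\partial\mathbb D$ and constants $C,N$ such that $|X(w)|\le C|w-w_\infty|^{-N}$.*

*Proof.* Let $\varphi$ be a harmonic conjugate of $t$. Then $(x,y,\varphi)$ conformally parametrizes a Euclidean minimal graph over $\Omega$ (Calabi's duality; see [AF2]). Put $\rho=|(x,y,\varphi)|$.

Let $W=\sqrt{1+|\nabla\varphi|^2}$ and $V=\nabla\varphi/W$. Then $\operatorname{div}V=0$, $|V|<1$ and $W\le1+V\cdot\nabla\varphi$. For $R\geq1$, the set $\Omega_R=\Omega\cap\{|z|<R\}$ is exhausted by open sets with piecewise smooth boundaries of length $O(R)$. Let $\varphi_R$ be $\varphi$ truncated at $\pm R$. The divergence theorem gives
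$$\operatorname{Area}\{\rho<R\}\le\pi R^2+\int_{\Omega_R}V\cdot\nabla\varphi_R\le CR^2 .$$

Choose $R_0\geq1$ such that $\rho\le R_0$ on $\{|w|\le\frac12\}$. For large $R$, let $\chi$ be $\log(\rho/R_0)/\log(R/R_0)$, truncated to $[0,1]$. Summing over dyadic ranges of $\rho$, its Dirichlet energy satisfies
$$\mathcal E\le C/\log(R/R_0).$$
Moreover, $\chi=0$ on $\{|w|\le\frac12\}$, and $\chi=1$ on the connected set $E_R=\{w:|\operatorname{pr}X(w)|>R\}$. Let $d=\operatorname{diam}E_R$.

Extend $\chi$ by reflection in $\partial\mathbb D$, and consider circles about a point of $E_R$. Those with radius in $(d/4,d/2)$ meet $\{\chi=1\}$. Those with radius in $(\frac12,1)$ meet $\{\chi=0\}$. By Cauchy–Schwarz, each family contains a circle on which $\chi$ oscillates by at most $C\sqrt{\mathcal E}$. Also, the means of $\chi$ over these two circles differ by at most $C\sqrt{\mathcal E\log(4/d)}$.

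Thus $1\le C\mathcal E\log(4/d)$, so $d\le CR^{-1/N}$ for some $N$. The nested sets $\overline{E_R}$ therefore shrink to a point $w_\infty\in\partial\mathbb D$, and the stated bound holds for $\operatorname{pr}X$. Finally, integrating along a boundary half-line and along circular arcs gives $|\psi(z)|\le C(1+|z|)$. ∎

By Fatou's theorem, $X$ has radial limits in $\partial\Sigma$ almost everywhere. We call them its *boundary values*. For bounded domains, the next lemma is essentially due to Hengartner and Schober [HS].

**Lemma 2.** *At every point of $\partial\mathbb D$, the boundary values have one-sided limits $X^\pm$ in $\partial\Sigma\cup\{\infty\}$. At a point other than $w_\infty$,*
$$X(\zeta)=X^++(X^--X^+)\frac{\arg\zeta}{\pi}+o(1)\qquad(\zeta\to0).\tag{3}$$
*The jump points, where $X^+\ne X^-$, are countable. At a jump point other than $w_\infty$, the cluster set of $X$ is a lightlike segment $[X^+,X^-]\subset\partial\Sigma$.*

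*Proof.* Regard $\partial\Omega$ as a Jordan curve in the sphere. If a one-sided limit fails to exist, there are disjoint closed arcs $A_1,A_2$ of this curve and four radii, in cyclic order, whose images land in $A_1,A_2,A_1,A_2$. The first and third images, closed up inside $A_1$, form a Jordan curve that separates the other two. But those two are joined through $A_2$, a contradiction.

Formula (3) follows from the Poisson formula for a locally bounded harmonic function. A function with one-sided limits has countably many jumps. By (3) and interior gradient estimates, $\zeta X_\zeta\to(X^--X^+)/(2\pi i)$ along the imaginary axis. Since $X_\zeta$ is null, so is the jump. ∎

For a point or compact arc $A\subset\partial\Sigma$, let $K(A)\subset\partial\mathbb D$ be the cluster set of $X^{-1}$ at $A$. By the Schoenflies theorem, $A$ has arbitrarily small neighbourhoods whose intersection with $\Sigma$ is connected. So $K(A)$ is nonempty, compact and connected. By Lemma 2, almost all boundary values on $K(A)$ lie in $A$. In particular, *a point $a$ is shrinking if and only if $K(a)$ is not a single point.*

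When studying a lightlike edge $L$, we may use isometries that preserve graphs to arrange that $L\subset\mathbb Rv$ and that $\Omega$ lies on the side $x>0$. A chosen endpoint may be placed at $0$, with $L\subset\{y\ge0\}$.

Near an interior point of $\operatorname{pr}L$, the domain is a half-disc on which $\psi$ is 1-Lipschitz. Comparing $\psi(x,y)$ with $\psi(0,y\pm r)=y\pm r$ gives
$$|q|\le\sqrt{r^2+x^2}-r\le Cx^2\quad\text{on }\Sigma.\tag{4}$$
The comparison with $y+r$ gives the lower bound on $q$, and the comparison with $y-r$ gives the upper bound.

**Lemma 3.** *Let $A\subset L$ be a point or compact segment near which $|q|\le Cx^2$ on $\Sigma$. Then $K(A)$ is a single point.*

*Proof.* Otherwise $K(A)$ contains an open arc avoiding $w_\infty$. The harmonic functions $x$ and $q$ vanish on this arc, and extend across it by reflection. Near each of its non-jump points we have $|q|\le Cx^2$, so $\nabla q=0$ at those points. Hence $\partial q\equiv0$. This contradicts $2\partial q=g^2\omega\neq0$. ∎

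By (4) and Lemma 3, there is one point $w_L$ such that $K(P)=\{w_L\}$ for all $P\in L^\circ$. (For bounded domains this was proved in [AF2] under a tameness assumption.) We record three consequences.

- For each endpoint $a$ of $L$, a diagonal argument gives $w_L\in K(a)$. So if $a$ is shrinking, $X$ has constant value $a$ on an interval on one side of $w_L$.
- If $\Omega$ is bounded, the cluster segment at $w_L$ contains $L$, and so equals $L$ by maximality. The one-sided limits at $w_L$ are therefore the endpoints of $L$.
- If $L$ is a half-line, then $X$ is unbounded near $w_L$, so $w_L=w_\infty$.

**Lemma 4.** *Let $\Omega$ be unbounded and $R$ large. Let $X'$ conformally parametrize the graph over the Jordan domain $\Omega_R$. If $X'$ extends continuously to an open boundary arc with values in a set $A\subset\partial\Sigma$, then so does $X$.*

*Proof.* The univalent map $X^{-1}\circ X'$ has modulus tending to $1$ at the arc. By reflection, it extends to a local conformal diffeomorphism there. Composing $X'$ with its local inverse proves the claim. ∎

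## 3. Corners

**Proposition 5.** *Every non-flat corner of a lightlike edge is shrinking.*

*Proof.* By Lemma 4 we may assume that $\Omega$ is bounded. Let $L=[a,b]$ be normalized with $a=0$. Suppose that $a$ is a corner and is not shrinking, so that $K(a)=\{w_L\}$. We show that $a$ is flat.

*Step 1. A linear function $\Lambda$ with $\Lambda(v)>0$ and $\Lambda(T)>0$ is positive on $\Sigma$ near $a$.*

Parametrize by the upper half-plane, with $w_L$ at $\zeta=0$, $X^+=a$ and $X^-=b$. We have $\Lambda\ge0$ on $\partial\Sigma$ near $a$. So for small $\varepsilon$, the bounded harmonic function $\Lambda\circ X$ has boundary values at least $0$ on $(0,\varepsilon)$, and at least $\Lambda(b)/2>0$ on $(-\varepsilon,0)$. For small $|\zeta|$, the Poisson formula gives
$$\Lambda(X(\zeta))\ge\operatorname{Im}\zeta\left(\frac{\Lambda(b)}{2\pi}\int_{-\varepsilon}^0\frac{ds}{|\zeta-s|^2}-C\right)\ge\operatorname{Im}\zeta\left(\frac{\Lambda(b)}{8\pi|\zeta|}-C\right)>0 .$$
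Since $K(a)=\{w_L\}$, all points of $\Sigma$ near $a$ have small $|\zeta|$. This proves Step 1.

*Step 2. Two degenerate cases.*

If $T$ is a negative multiple of $v$, then $\beta=\pi$ and the corner is flat.

If $\beta=0$, the segment from $(0,y)$ in the positive $x$-direction first meets $\operatorname{pr}\Gamma$ after a length $o(y)$. There $\psi=y+o(y)$. Hence $T$ is parallel to $v$, and the corner is flat.

*Step 3. The remaining cases.*

The cone $\mathcal C=\mathbb R_{\ge0}v+\mathbb R_{\ge0}T$ now contains no line. It is therefore the intersection of the half-spaces $\{\Lambda\ge0\}$ with $\Lambda$ as in Step 1.

Let $z$ lie in the open sector of angle $\beta>0$ tangent to $\Omega$ at $0$. Then $sz\in\Omega$ for small $s>0$, and $|\psi(sz)|\le s|z|$. By Step 1, every limit point of $(z,\psi(sz)/s)$ as $s\to0$ lies in $\mathcal C$.

So $\operatorname{pr}\mathcal C$ contains the sector. As $\operatorname{pr}\mathcal C$ is the convex cone spanned by the two sides of the sector, this forces $\beta<\pi$. Then $\mathcal C$ is the graph of a linear function $\psi_0$ over the closed sector, and $\psi(sz)/s\to\psi_0(z)$ in the open sector.

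It follows that $|\nabla\psi_0|\le1$. Since $\psi_0(0,1)=1$, we get $\psi_0=y$. Thus $T\in\{q=0\}=v^\perp$, and the corner is flat. ∎

**Lemma 6.** *Let $a$ be a flat straight corner of a lightlike edge $L$. Then the other edge $\ell$ at $a$ is spacelike, and $a$ is not shrinking. Moreover, $L$ is a segment whose other endpoint is not a flat straight corner.*

*Proof.* Normalize with $a=0$, so that $\ell\subset\{q=0\}$. Since $\partial\Omega$ is simple and $L$ is maximal, $0<\beta<\pi$. Hence $\ell$ is spacelike.

The function $q=\psi-y$ is strictly decreasing in $y$ and vanishes on $\ell$. So $q<0$ in the convex sector near $a$. The lower bound in (4) also holds there, so $|q|\le Cx^2$ near $a$. By Lemma 3, $a$ is not shrinking.

For small $x_0>0$, follow the line $x=x_0$ from $\operatorname{pr}\ell$ in the direction of increasing $y$. Along it, $q$ decreases strictly from $0$. If the other endpoint were a flat straight corner, this line would leave $\Omega$ at a point where $q=0$, which is impossible.

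If $L$ were a half-line, $\Omega$ would contain a half-strip along $\operatorname{pr}L$. Letting $r\to\infty$ in the lower bound of (4) would give $q\ge0$ on it, which is again impossible. ∎

## 4. Reflection at a pole

The following proposition extends the blow-up of [AF1]. Polar coordinates are replaced by the flow of a holomorphic vector field, which works for poles of every order.

**Proposition 7.** *Let $X$ conformally parametrize $\Sigma$ by the upper half-plane. Suppose that $|X|\le C|\zeta|^{-N}$ near $0$, that $X$ has no finite limit at $0$, and that its boundary values on $(0,\varepsilon)$ equal $a$.*

**(S)** *Suppose that the boundary values on $(-\varepsilon,0)$ equal $b$. If $X$ is bounded near $0$, then $\Sigma$ extends across $[a,b]$ by $P\mapsto a+b-P$. Otherwise, there is a lightlike vector $e$ such that one of the following holds:*

- *$\partial\Sigma$ contains $a+\mathbb R_{\geq0}e$ and $b-\mathbb R_{\geq0}e$, and $\Sigma$ extends across the first half-line by $P\mapsto a+b-P$;*
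- *$\partial\Sigma$ contains $a+\mathbb R_{\geq0}e$ and $b+\mathbb R_{\geq0}e$, and $\Sigma$ extends across the first half-line by $P\mapsto P+a-b$.*

**(M)** *Suppose that the boundary values on $(-\varepsilon,0)$ lie in a spacelike line $\ell$, and are not constant on any interval $(-\varepsilon',0)$. Then $\partial\Sigma$ contains a lightlike piece orthogonal to $\ell$. This piece is $[a,X^-]$ if $X$ is bounded near $0$, and is a half-line from $a$ otherwise. The graph extends across it by the reflection in the plane that contains it and is orthogonal to $\ell$.*

*Proof.* We may change the null coordinates by any Lorentz transformation.

*Step 1. The Weierstrass data are meromorphic.*

Consider a harmonic function of polynomial growth at $0$ that is constant on each of the two intervals. Subtract a constant and a multiple of $\arg\zeta$, and reflect oddly. This gives a harmonic function of polynomial growth on a punctured disc. So the $\zeta$-derivative of the original function is meromorphic at $0$ and purely imaginary on the real axis.

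In case (S), this applies to all three coordinates. The direction of $\partial X$ tends to a real null direction, which we take to be that of $v$. Then $g$ is holomorphic at $0$, real on the real axis, and $g(0)=0$. Changing the sign of $x$ if necessary, $\operatorname{Im}g>0$ on the upper half-plane. This forces $g'(0)>0$. Put $\theta_0=\pi$.

In case (M), take $\ell$ parallel to the $x$-axis. The observation applies to $p$ and $q$, so $g^2=\partial q/\partial p$ is meromorphic at $0$ and real on the real axis. Also, $g$ is real on a small positive interval.

If $g^2$ had even order at $0$, then $g$ would be meromorphic and real on the real axis. Then $x$ would be constant on a negative interval, which is excluded. So the order is odd. After exchanging $p$ and $q$ if necessary, it is positive. It must then be $1$, because $g$ omits real values on the upper half-plane. Arrange again that $\operatorname{Im}g>0$, and put $\theta_0=\pi/2$.

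In both cases we can use $g$ as the parameter on a small sector $S=\{0<\arg g<\theta_0,\ |g|<\delta\}$. There
$$\omega=\frac{f(g)\,dg}{i},$$
where $f$ is meromorphic at $0$ with real coefficients. In case (M), $\zeta$ is a holomorphic function of $g^2$, so $f$ is odd.

Since $X$ has no finite limit, $f$ has a pole, of order $m\ge1$ say. Changing the sign of all coordinates if necessary, $f>0$ on a positive interval. Put $\kappa=(1/f)'(0)$.

If $m=1$, then $\kappa>0$ and $X=a+(\arg g)\,v/\kappa+O(|g|)$. In this case put $p_*=\theta_0/\kappa$, so that $X^-=a+p_*v$. If $m\ge2$, then $\kappa=0$, and we put $p_*=\infty$.

*Step 2. The extension.*

For real $\sigma$ near $0$, define $G$ and $Y$ by
$$\partial_sG=\frac{i}{f(G)},\quad G(\sigma,0)=\sigma,\qquad Y(\sigma,p)=\int_0^p\operatorname{Re}n(G(\sigma,s))\,ds .$$
The function $1/f$ is holomorphic and vanishes at $0$. So $G$ and $Y$ are real analytic near $\{0\}\times\mathbb R$, and $G=\sigma e^{i\kappa s}+O(\sigma^2)$ locally uniformly in $s$. Hence
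$$Y(\sigma,p)=\Big(p,\ \sigma\!\int_0^p\cos\kappa s\,ds+O(\sigma^2),\ O(\sigma^2)\Big).$$
For $0<p<p_*$, the map $Y$ is therefore an immersion at $(0,p)$, with tangent plane $v^\perp$. This plane contains no timelike vector. So $a+Y$ is locally an analytic graph over the original $xy$-plane.

Next,
$$\partial_s\arg G=\operatorname{Re}\frac1{Gf(G)}=\frac{1+O(\sigma)}{\sigma f(\sigma)}.\tag{5}$$
Fix $0<p<p_*$. For small $\sigma>0$, equation (5) shows that $G(\sigma,s)\in S$ for $0<s\le p$. Along this trajectory $\omega=ds$, so (2) gives
$$a+Y(\sigma,p)=X(G(\sigma,p))\in\Sigma .$$
Letting $\sigma\to0$ shows that $a+pv\in\partial\Sigma$. Thus $a+Y$ extends $\Sigma$ across this point. In particular, $X$ is unbounded near $0$ exactly when $m\geq2$.

*Step 3. The side $\sigma<0$.*

In case (M), $f$ is odd, so $G(-\sigma,s)=-G(\sigma,s)$. Hence $Y(-\sigma,p)$ is the image of $Y(\sigma,p)$ under $x\mapsto-x$. This proves (M).

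In case (S), $\sigma f(\sigma)$ has sign $(-1)^{m-1}$ for $\sigma<0$.

If $m$ is even, (5) gives $G(\sigma,p)\in S$, and $X(G(\sigma,p))=b+Y(\sigma,p)$. Therefore
$$a+Y(\sigma,p)=X(G(\sigma,p))+a-b .$$

If $m$ is odd, (5) gives $G(\sigma,-p)\in S$, and $X(G(\sigma,-p))=b+Y(\sigma,-p)$. Since $f$ has real coefficients, $G(\sigma,-s)=\overline{G(\sigma,s)}$, so $Y$ is odd in $p$. Therefore
$$a+Y(\sigma,p)=a+b-X(G(\sigma,-p)).$$

Letting $\sigma\to0$ gives $b+pv\in\partial\Sigma$ for even $m$, and $b-pv\in\partial\Sigma$ for odd $m$. This proves (S). ∎

## 5. Proofs of Theorems 1 and 2 and the Corollary

By Proposition 5, good endpoints are shrinking. In each application of Proposition 7, we place $w_L$ at $0$ and choose the orientation so that $X=a$ on $(0,\varepsilon)$.

**Proof of Theorem 1.** In part 1, $X=b$ on an interval on the other side of $0$, so (S) applies. Part 3 is contained in Lemma 6.

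In part 2, Lemma 6 shows that $\ell$ is spacelike and that $b$ is not shrinking. Since $X^-=b$, the boundary values on a small negative interval lie in $L^\circ\cup\ell$. They avoid $L^\circ$, because $K(P)=\{w_L\}$ for $P\in L^\circ$. They are not constant on any $(-\varepsilon',0)$, because $b$ is not shrinking. So (M) applies. ∎

**Proof of Theorem 2.** By Lemma 6, a straight corner of a half-line is not flat. We have $w_L=w_\infty$, and Lemma 1 supplies the growth bound in Proposition 7.

*Part 1.* Here also $w_{L'}=w_\infty$. Suppose first that $a=b$. Then $\partial\Sigma=L\cup L'$, and almost all boundary values equal $a$. By (S), either $\partial\Sigma$ contains an entire line, or $\Sigma$ lies on both sides of an edge. Both are impossible.

So $a\ne b$, and $X=b$ on a negative interval. Now (S) applies. The only half-lines in $\partial\Sigma$ that start at $a$ and at $b$ are $L$ and $L'$, so part 1 follows.

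*Part 2.* Let $A$ be a nondegenerate compact segment in the interior of $L'$. Take a truncation $\Omega_R$ whose boundary contains $\operatorname{pr}A$ in the interior of a side, with parametrization $X'$.

By Lemma 2, a cluster set of $X'$ that meets $A$ is a single point, since a lightlike segment in the boundary cannot meet the interior of a spacelike edge. So the connected set $K(A)$ for $X'$ is not a single point, and $X'$ extends continuously to it with values in $A$. By Lemma 4, $X$ also takes values in $A$ on some boundary arc.

Let $A$ go to infinity. By Lemma 1, these arcs tend to $w_\infty$, necessarily from the negative side. Lemma 2 then gives $X^-=\infty$. So the boundary values on each small negative interval are unbounded and lie in $L^\circ\cup L'$. As before, they avoid $L^\circ$. Now (M) applies, and the lightlike half-line from $a$ that it provides is $L$. ∎

**Proof of the Corollary.** Every edge is spacelike or lightlike, and every endpoint of a lightlike edge is a straight corner. Segments are covered by Theorem 1, after truncating $\Omega$ if it is unbounded. Half-lines are covered by Theorem 2.

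An entire lightlike line cannot occur (compare [FL, Lemma 2.1]). Indeed, $\Omega$ would be a half-plane, and letting $r\to\infty$ in (4) would give $\psi=y$. ∎

## 6. Proof of Theorem 3

Clearly (b) implies (a). If (a) holds, then $u$ is analytic at the origin, and $u=O(x^2)$ by (4). This gives (c).

Now assume (c). Since $n(g)$ is a complex tangent vector, $g^2=u_xg+u_p$. Hence
$$\operatorname{Re}g=\tfrac12u_x,\qquad(\operatorname{Im}g)^2=-u_p-\tfrac14u_x^2 .$$
In particular $B(\sigma)>0$ for $\sigma>0$. Write $B=\kappa^2\sigma^2+O(\sigma^3)$ with $\kappa\ge0$, and put $c_1=c'(0)$. The section $p=0$ of $\Sigma$ is the curve $\gamma(\sigma)=(0,\sigma,2\int_0^\sigma c)$, which is analytic at $0$.

*The formula.* Let $Z(s;\sigma,\eta)$ solve
$$Z''=-\tfrac12B'(Z),\qquad Z(0)=\sigma,\quad Z'(0)=\eta,$$
and put $H=c(Z)+Z'$. Define
$$Y(\sigma,p)=\gamma(\sigma)+\frac12\sum_{\pm}\int_0^pn\Big(H\big(s;\sigma,\pm\sqrt{-B(\sigma)}\big)\Big)\,ds.\tag{6}$$
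The function $Z\equiv0$ is a solution for all $s$. So on each compact $s$-interval, $Z$ exists and is holomorphic in $(\sigma,\eta)$ near $(0,0)$. The sum over $\pm\eta$ is even in $\eta$, and hence holomorphic in $(\sigma,\eta^2)$. Therefore $Y$ is real-valued and real analytic near $\{0\}\times\mathbb R$.

*Agreement with $\Sigma$.* This step is Björling's formula (see [ACM]). Put $h=\sqrt B$ for $\sigma>0$. Near a point of $\gamma$, take the conformal parameter $\zeta$ that extends $\sigma$, oriented so that $\operatorname{Im}g>0$. On the real axis we have $dp=0$ and $dx=d\sigma$. So (2) gives
$$g=c(\zeta)+ih(\zeta),\qquad\omega=\frac{d\zeta}{ih(\zeta)}.\tag{7}$$
The solution of $\zeta'=ih(\zeta)$, $\zeta(0)=\sigma$, is $Z(s;\sigma,ih(\sigma))$. Along it, $\omega=ds$ and $g=H$. The two terms in (6) are complex conjugates. Hence $Y$ parametrizes $\Sigma$ near $\gamma(\sigma)$ for small $\sigma>0$.

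*Propagation.* Let $J$ solve $J''=-\kappa^2J$ with $J(0)=1$ and $J'(0)=c_1$. Linearizing the equation for $Z$ gives
$$H=\sigma J'(s)+\eta J(s)+O(|\sigma|^2+|\eta|^2).$$
We have $\eta^2=-\kappa^2\sigma^2+O(\sigma^3)$ and $(JJ')'=J'^2-\kappa^2J^2$. Substituting in (6),
$$Y(\sigma,p)=\big(p,\ \sigma J(p)+O(\sigma^2),\ \sigma^2J(p)J'(p)+O(\sigma^3)\big).\tag{8}$$

Let $I_0$ be the component of $\{J\ne0\}$ that contains $0$. Take a compact interval in $I\cap I_0$ with $0$ in its interior. By (8), along this interval $Y$ parametrizes an analytic graph over a thin rectangle. This graph agrees with $\Sigma$ on an open set. By the identity theorem, they agree on the whole half-rectangle $x>0$. So $\Sigma$ extends across $pv$ for every $p\in I\cap I_0$.

At these points, $q/x^2\to J'(p)/J(p)$ as $\sigma\to0$. At a finite endpoint of $I_0$, the function $J$ has a simple zero, so this ratio is unbounded. By (4), no such endpoint lies in $I$. Hence $I\subset I_0$, which proves (b).

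*The case $\kappa>0$.* Now $h=\kappa\zeta+\cdots$ is holomorphic at $0$. By (7), $g=(c_1+i\kappa)\zeta+\cdots$ is a local coordinate, and $i\omega$ has a simple pole with residue $1/\kappa$. Thus
$$i\,n(g)\,\omega=\frac{v\,dg}{\kappa g}+dF$$
with $F$ holomorphic at $g=0$. Integrating (2) gives $\widehat Y$.

The quotient $H(p;\sigma,ih(\sigma))/\sigma$ is analytic, and equals $(c_1+i\kappa)e^{i\kappa p}$ at $\sigma=0$. So the equation $re^{i\theta}=H(p;\sigma,ih(\sigma))$ defines an analytic change of coordinates along $\sigma=0$, in which $r$ has the sign of $\sigma$. We have $Y=\widehat Y$ for $\sigma>0$, and hence on both sides by analyticity. Identity (1) is immediate. ∎

## 7. Proof of Theorem 4

If a graph extends across $p_0v$, then $(\operatorname{Im}g)^2=-u_p-u_x^2/4$ is analytic in $x$ along the section $p=p_0$. The first three examples violate this.

Fix an irrational $\lambda>1$. The solution of $Z'=iZ^\lambda$, $Z(0)=\sigma>0$, is
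$$Z(\sigma,s)=\sigma\big(1-i(\lambda-1)s\sigma^{\lambda-1}\big)^{-1/(\lambda-1)}.$$
It is $C^1$ up to $\sigma=0$, where $Z=0$ and $Z_\sigma=1$. For $\sigma>0$, the map $(\sigma,s)\mapsto Z$ is a local diffeomorphism.

**Parts 1 and 2.** The data $g=\zeta$, $\omega=d\zeta/(i\zeta^\lambda)$ give the maximal immersion
$$X_1(\sigma,p)=\int_0^p\operatorname{Re}n(Z(\sigma,s))\,ds\qquad(p>0,\ \sigma>0\text{ small}).$$
The map $(\sigma,p)\mapsto(x/y,y)$ is $C^1$ up to $\sigma=0$ and $p=0$. It sends $(0,p)$ to $(0,p/2)$, and its differential there is $\operatorname{diag}(2,\frac12)$. So it is injective near $\{0\}\times[0,\infty)$.

Hence $X_1$ is a graph on $\{0<\sigma<\delta(p),\ p>0\}$ for a suitable positive continuous function $\delta$, which we take constant on $[0,1]$. Its boundary contains the edge $\mathbb R_{\ge0}v$. The other boundary arc leaves $0$ in the direction $n(\delta(0))$, which is not orthogonal to $v$. So $0$ is a non-flat corner.

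Restricting to $p<1$ gives a bounded graph with edge $[0,v]$. Its corner at $v$ has tangent $(0,1,0)$ and angle $\pi/2$, so it is flat.

For fixed $p>0$ we have $x\sim p\sigma$ and $\operatorname{Im}g\sim p\sigma^\lambda$. Thus $(\operatorname{Im}g)^2$ vanishes to the non-integer order $2\lambda$ in $x$. Neither graph extends across any point of the edge.

**Part 3.** For a function $h$ that is positive on a positive interval, consider the data $g=ih(\zeta)$, $\omega=d\zeta/(ih(\zeta))$. They give
$$X_2(\sigma,p)=\Big(p,\ \operatorname{Re}Z(\sigma,p),\ -\int_0^p\operatorname{Re}\big(h(Z)^2\big)\,ds\Big),\qquad Z'=ih(Z),\quad Z(0)=\sigma .$$
Take $h=\zeta^\lambda$. Then $X_2$ is $C^1$ up to $\sigma=0$, with $X_2(0,p)=pv$ and $\partial_\sigma X_2(0,p)=(0,1,0)$. So it is a maximal graph over a one-sided neighbourhood of the entire $y$-axis. Since $\operatorname{Im}g\sim x^\lambda$, it extends across no point of $\mathbb Rv$.

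**An extension without symmetry.** Take instead $h=\zeta^2\sqrt{1+\zeta}$. Then $X_2$ is an analytic graph near the entire line $\mathbb Rv$, and it is spacelike off that line. From $Z=\sigma+is\sigma^2+O(\sigma^3)$ we obtain
$$q=-p\,(x^4+x^5)+O(x^6).\tag{9}$$
Let $\Sigma$ be the side $x>0$, taken so thin that the surface is spacelike at all points of $\overline\Sigma$ off the line.

An isometry by which $\Sigma$ extends must then preserve the line and exchange the two sides. Every such isometry has the form
$$(p,x,q)\mapsto\big(\mu(p+2sx+s^2q)+p_0,\ -x-sq,\ q/\mu\big),\qquad\mu\ne0 .$$
Substitute this in (9). The coefficient of $px^4$ gives $\mu=1/\mu$, while the coefficient of $px^5$ gives $\mu=-1/\mu$. This is a contradiction. ∎
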